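\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sch}{\mathcal{S}}

\begin{document}

\title[Equilibrium measures in nonsmooth fields]
{Equilibrium measures on the unit circle in nonsmooth external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the Lebesgue decomposition of the equilibrium measure for an
arbitrary admissible weight on the unit circle, and give a necessary and
sufficient condition for its density to satisfy Pritsker's equation. The
measure is absolutely continuous if the external field is differentiable or
has bounded variation. For a differentiable field, the equation holds
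whenever its integral is defined. Examples show that the conditions are sharp.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $w$ be an admissible weight on the unit circle $\T$, that is, a
nonnegative upper semicontinuous function which is positive on a set of
positive logarithmic capacity, and let $Q:=-\log w$ be its external field.
The energy
\[
\iint\log\frac{1}{|z-\zeta|}\,d\mu(z)\,d\mu(\zeta)+2\int Q\,d\mu
\]
has exactly one minimizer $\mu_w$ among the positive unit measures on $\T$.
Write $S_w$ for its support, and $U^{\mu}(z):=-\int\log|z-\zeta|\,d\mu(\zeta)$.
The measure $\mu_w$ has finite logarithmic energy, and for some constant $F_w$
\begin{align}
U^{\mu_w}+Q&\ge F_w\qquad\text{q.e. on }\T,\label{1.1}\\
U^{\mu_w}+Q&\le F_w\qquad\text{everywhere on }S_w.\label{1.2}
\end{align}
Here q.e.\ means outside a set of zero capacity. Conversely, a unit measure
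of finite energy that satisfies such a pair of inequalities is $\mu_w$; see
\cite[Theorems I.1.3 and I.3.3]{ST}.

We identify sets, functions and measures on $\T$ with $2\pi$-periodic ones
on $\R$, and denote Lebesgue measure by $|\cdot|$. The Lebesgue
decomposition of $\mu_w$ is written
\[
d\mu_w=f(\theta)\,d\theta+d\mu_w^s .
\]

Pritsker \cite[Theorem 1.1]{Pr} proved that if $w$ is continuous and
$Q\in C^{1+\varepsilon}$ near $S_w$, then $\mu_w^s=0$, the density $f$ is
bounded, and
\begin{equation}\label{1.3}
f^2(\theta)=\left(\frac{Q'(\theta)}{\pi}\right)^2
-\frac1{\pi^2}\int_0^{2\pi}Q'(t)f(t)\cot\frac{\theta-t}{2}\,dt+\frac1{4\pi^2}
\end{equation}
for a.e.\ $\theta\in S_w$. The integral is a principal value, and $Q'f:=0$
off $S_w$. The prototype on the real line is due to Deift, Kriecherbauer and
McLaughlin \cite{DKM}. For smoother fields, much more follows from the theory
of the thin obstacle problem, see \cite{CF}. For rougher ones, the closest
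result known to us is that of D\k{a}browski and Orponen
\cite[Theorem 1.9]{DO}, who obtain absolute continuity, with a locally
$L_p$ density, in Lipschitz fields. Their theorem is proved on
$C^{1+\varepsilon}$ curves in $\R^d$, which we do not consider. One can also
bound $\mu_w$ by the positive part of the signed equilibrium measure, as in
\cite{KD}; this is a form of the Lewy--Stampacchia inequality. It requires
the conjugate of $Q'$ to be a measure, and so covers fields with
$Q'\in L_p$, $p>1$, but not all differentiable or all absolutely continuous
fields.

Our aim is to decide, with no smoothness assumption, when $\mu_w$ is
absolutely continuous and when \eqref{1.3} is true. From now on $Q'(\theta)$
is the \emph{approximate derivative}: the finite limit of
$(Q(\theta+t)-Q(\theta))/t$ as $t\to0$ along a set of density one at $0$.

\begin{theorem}\label{thm1.1}
Let $w$ be any admissible weight, and let $D$ be the set of points of $S_w$
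at which $Q'$ exists. Then $|S_w\setminus D|=0$, and
\[
f\,d\theta=\mu_w|_D,\qquad \mu_w^s=\mu_w|_{S_w\setminus D}.
\]
Thus $\mu_w$ is absolutely continuous if and only if $Q'$ exists
$\mu_w$-a.e. Moreover, at $\mu_w^s$-a.e.\ point $\theta$ we have
\begin{equation}\label{1.4}
\limsup_{h\to0+}\frac1h\,
\bigl|\{t\in(0,h):Q(\theta\pm t)-Q(\theta)>Lt\}\bigr|=1
\end{equation}
for every $L>0$ and for each of the two signs.
\end{theorem}

In other words, singular mass can only be held between two infinitely steep
walls of the field. This may be compared with the work of Jones and
Poltoratski \cite{JP} on the growth of the conjugate Poisson integral at
typical points of a singular measure.

\begin{corollary}\label{cor1.2}
{\rm (a)} If at q.e.\ $\theta\in S_w$ at least one of the two numbers
\[
\limsup_{t\to0+}\frac{Q(\theta\pm t)-Q(\theta)}{t}
\]
is less than $+\infty$, then $\mu_w$ is absolutely continuous.

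{\rm (b)} The measure $\mu_w$ is absolutely continuous on every arc on which
$Q$ has bounded variation.
\end{corollary}

We turn to equation \eqref{1.3}. By Theorem \ref{thm1.1}, the product $Q'f$
is always defined a.e. If the principal value in \eqref{1.3} exists at two
different points of $\T$, then $Q'f\in L_1$. Hence the assumption of the next
theorem is needed for the equation to have a meaning.

\begin{theorem}\label{thm1.3}
Let $w$ be an admissible weight with $Q'f\in L_1$. The following are equivalent:
\begin{itemize}
\item[(i)] \eqref{1.3} holds on a subset of $S_w$ of positive Lebesgue measure;
\item[(ii)] $\mu_w^s=0$, and \eqref{1.3} holds a.e.\ on $S_w$;
\item[(iii)] $\mu_w^s=0$, and $|\{f>\lambda\}|=o(\lambda^{-2})$ as
$\lambda\to\infty$.
\end{itemize}
\end{theorem}

As in \cite{Pr}, the equation comes from an identity for the square of a
Cauchy integral. Melnikov, Poltoratski and Volberg \cite{MPV} studied this
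identity for measures whose maximal Cauchy transform is integrable with
respect to the measure. Conditions like (iii) are familiar from the theory of
the $A$-integral \cite{Al}.

The next result shows that pointwise differentiability of $Q$ is enough for
(i)--(iii). No uniformity in $\theta$ is required.

\begin{theorem}\label{thm1.4}
Let $w$ be an admissible weight with $Q'f\in L_1$. Suppose that
\begin{equation}\label{1.5}
\limsup_{t\to0}\frac{Q(\theta+t)-Q(\theta)}{|t|}<+\infty
\end{equation}
for every $\theta\in S_w$; for instance, that $Q$ is differentiable in the
ordinary sense at these points. Then $\mu_w^s=0$ and \eqref{1.3} holds
a.e.\ on $S_w$.

More generally, for $1/2<\alpha<1$, condition \eqref{1.5} may fail on a set
$N\subset S_w$ of Hausdorff measure $\mathcal H^{2\alpha-1}(N)=0$, provided
that it holds on $N$ with $|t|^\alpha$ in the denominator.
\end{theorem}

Pointwise conditions may be replaced by conditions on the size of $Q'$.

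\begin{proposition}\label{prop1.5}
Let $Q$ be absolutely continuous in an open neighborhood $U$ of $S_w$, so
that $\mu_w^s=0$. If $Q'\in L_p(U)$, $1<p<\infty$, then $f\in L_p$. Equation
\eqref{1.3} holds a.e.\ on $S_w$ if $Q'\in L_2(U)$, and, more generally, if
$Q'f\in L_1$ and
\begin{equation}\label{1.6}
|\{t\in U:|Q'(t)|>\lambda\}|=o(\lambda^{-2}),\qquad\lambda\to\infty.
\end{equation}
\end{proposition}

The $L_p$ statement can also be deduced from the Lewy--Stampacchia
inequality. We shall see that neither the exceptional sets in Theorem
\ref{thm1.4} nor the rate in \eqref{1.6} can be enlarged.

\section{Applications and examples}

Boundedness of $f$ is the one conclusion of \cite[Theorem 1.1]{Pr} that can
fail for $C^1$ fields. We do not characterize it, but give a sufficient
condition which is optimal in terms of the modulus of continuity of $Q'$.
The underlying estimate is again of Lewy--Stampacchia type.

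\begin{corollary}\label{cor2.1}
Suppose that, for some $\delta>0$,
\begin{equation}\label{2.1}
\sup_{\theta\in S_w}\int_0^\delta
\frac{\bigl(Q(\theta+t)+Q(\theta-t)-2Q(\theta)\bigr)^+}{t^2}\,dt<\infty.
\end{equation}
Then $\mu_w^s=0$, $f\in L_\infty$, and \eqref{1.3} holds a.e.\ on $S_w$.
\end{corollary}

Condition \eqref{2.1} is satisfied if $Q$ has a Dini continuous derivative
near $S_w$, so that Pritsker's theorem is a special case.

Theorem \ref{thm1.1} and Corollary \ref{cor1.2} also hold for admissible
weights $w$ on closed subsets of the real line, in the sense of \cite{ST}.
Indeed, put $x=\tan(\theta/2)$ and $W(e^{i\theta}):=w(x)\sqrt{1+x^2}$, with
$W:=0$ at the remaining points of $\T$. Then $W$ is admissible and
\[
2|x_1-x_2|\,w(x_1)w(x_2)
=|e^{i\theta_1}-e^{i\theta_2}|\,W(e^{i\theta_1})W(e^{i\theta_2}).
\]
Thus the two equilibrium measures correspond under a smooth change of
variable, and the fields differ by a smooth function.

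In the following examples, $\omega$ is a concave modulus of continuity, and
$C^\omega$ is the class of functions on $\T$ with modulus of continuity
$O(\omega)$.

\begin{theorem}\label{thm2.2}
{\rm (a)} If $\omega(t)/t\to\infty$ as $t\to0+$, then there is
$Q\in C^\omega$ for which $\mu_w$ is singular.

{\rm (b)} For the same $\omega$, there is an absolutely continuous
$Q\in C^\omega$ with $Q'f\in L_1$ and $|\{|Q'|>\lambda\}|=O(\lambda^{-2})$,
for which \eqref{1.3} fails a.e.\ on $S_w$.

{\rm (c)} Let $1/2\le\alpha<1$, and let $N\subset\T$ be compact, with $|N|=0$
and $\mathcal H^{2\alpha-1}(N)>0$. Then there is an absolutely continuous
$Q\in C^\alpha(\T)\cap C^1(\T\setminus N)$ with $Q'f\in L_1$, for which
\eqref{1.3} fails a.e.\ on $S_w$.

{\rm (d)} If $\int_0^1\omega(t)\,dt/t=\infty$, then there is $Q\in C^1(\T)$
with $Q'\in C^\omega$ and $f\notin L_\infty$.
\end{theorem}

By (a), bounded variation in Corollary \ref{cor1.2} cannot be replaced by
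bounded $p$-variation for any $p>1$. By (c) with $\alpha=1/2$, a single point
of nondifferentiability may destroy \eqref{1.3}, although it never destroys
absolute continuity.

\section{Proofs}

We abbreviate $\mu:=\mu_w$, $S:=S_w$ and $u(x):=U^\mu(e^{ix})$, and call the
components of $\R\setminus S$ gaps. The kernel $-\log|2\sin(t/2)|$ is bounded
below and convex on $[0,2\pi]$. Hence the potential of a positive measure is
convex on each closed interval whose interior carries no mass. (This
convexity is also used in \cite{Pr} to study the support, and in \cite{DO}
to prove H\"older estimates.) Together with \eqref{1.2}, it shows that $u$ is
bounded. Being lower semicontinuous and convex, $u$ is continuous on the
closure of each gap. From \eqref{1.1} and \eqref{1.2} we have
\begin{equation}\label{3.1}
u(x)-u(x+t)\le Q(x+t)-Q(x)\qquad\text{for every $x\in S$ and a.e.\ $t$.}
\end{equation}

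For a real periodic measure or function $\nu$, and $z=e^{-y+ix}$ with $y>0$, let
\[
\Sch[\nu](z):=\frac1{2\pi}\int_\T\frac{e^{it}+z}{e^{it}-z}\,d\nu(t),\quad
P[\nu](x,y):=\operatorname{Re}\Sch[\nu](z)
=\frac1\pi\int_\R\frac{y\,d\nu(t)}{(x-t)^2+y^2}.
\]
If $\nu\ge0$, then $yP[\nu]$ increases and $P[\nu]/y$ decreases with $y$.
In particular,
\begin{equation}\label{3.2}
\int_0^y sP[\nu](x,s)\,ds\ge\frac{y^2}{3}P[\nu](x,y).
\end{equation}
For $g\in L_1$, the boundary values of $\Sch[g]$ are $g+i\tilde g$, where
\[
\tilde g(\theta)=\frac1{2\pi}\int_0^{2\pi}g(t)\cot\frac{\theta-t}2\,dt.
\]
We use the standard facts on conjugate functions and the Hardy spaces $H_p$
from \cite{Gar}. Define
\begin{align*}
\Phi(z)&:=\Sch[\mu](z)=a(x,y)+ib(x,y),\\
u(x,y)&:=U^\mu(z)-\frac y2
=-\frac12\int_\T\log\Bigl(4\sin^2\frac{x-t}2+4\sinh^2\frac y2\Bigr)d\mu(t).
\end{align*}
Fourier expansion and monotone convergence give
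\begin{equation}\label{3.3}
\begin{gathered}
u(x,y)=P[u](x,y)-\frac y2,\qquad u_x=-\pi b,\qquad u_y=-\pi a,\\
u(x,y)\uparrow u(x)\quad\text{as }y\downarrow0,\ \text{for every }x.
\end{gathered}
\end{equation}
The function $\Phi$ belongs to $H_p$ for $p<1$, and has finite nontangential
limits $f+iq$ a.e. If $\mu$ is absolutely continuous, then $q=\tilde f$.

Three lemmas precede the proof of Theorem \ref{thm1.1}. The first expresses
the well known approximate differentiability of potentials.

\begin{lemma}\label{lem3.1}
At a.e.\ point of $S$, the derivative $Q'$ exists and equals $\pi q$.
\end{lemma}

\begin{proof}
By Egorov's theorem, almost all of $S$ is covered by countably many compact
sets $K$ on which $u+Q=F_w$, and on which
$(a+ib)(x+t,y)\to(f+iq)(x)$ uniformly for $|t|\le y\to0$. In particular,
$f|_K$ is continuous. Let $x,x+t\in K$. Integrating $\nabla u$ along the path
\begin{equation}\label{3.4}
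(x,0)\to(x,|t|)\to(x+t,|t|)\to(x+t,0),
\end{equation}
we find that
\[
u(x+t)-u(x)=-\pi|t|f(x)-\pi tq(x)+\pi|t|f(x+t)+o(t)=-\pi tq(x)+o(t).
\]
Hence $Q'=\pi q$ at each density point of $K$.
\end{proof}

\begin{lemma}\label{lem3.2}
If $Q$ has bounded variation on $\T$, then the measure $\mu$ and the function
$u$ are absolutely continuous, and $u'=-\pi\tilde f$ a.e.
\end{lemma}

\begin{proof}
Let $\psi:=\min(u,F_w-Q)$, so that $\psi\le u$, with equality on $S$.
Taking Poisson integrals in \eqref{1.1} and using \eqref{3.3}, we get
$u(x)\ge F_w-(Q(x+)+Q(x-))/2$ for all $x$. Therefore
\[
0\le F_w-Q(x)-\psi(x)\le|Q(x+)-Q(x)|+|Q(x-)-Q(x)|.
\]
The right side has a finite sum over a period, so $\psi$ has bounded variation.

Let $[x_1,x_2]$ be the closure of a gap, and let $u$ attain its minimum over
this interval at $c$. By convexity,
\[
\operatorname{Var}_{[x_1,x_2]}u=u(x_1)+u(x_2)-2u(c)
\le\psi(x_1)+\psi(x_2)-2\psi(c)\le\operatorname{Var}_{[x_1,x_2]}\psi.
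\]
Given a partition of $\T$, add the endpoints of those gaps that contain
partition points. Each arc of the new partition either lies in the closure of
one of these gaps, or has both endpoints in $S$, where $u=\psi$. It follows
that $\operatorname{Var}_\T u\le\operatorname{Var}_\T\psi<\infty$.

Now both $a=P[\mu]$ and $-\pi b=P[du]$ are Poisson integrals of finite
measures, so that $\Phi\in H_1$. By the theorem of F. and M. Riesz, $\Phi$ is
the Poisson integral of its boundary values. Thus $d\mu=f\,dx$ and
$du=-\pi\tilde f\,dx$. Finally, $u$ coincides with an absolutely continuous
function a.e., and hence everywhere by \eqref{3.3}.
\end{proof}

The next lemma localizes the previous one. The comparison in its proof is a
version of a theorem of de la Vall\'ee Poussin, cf.\ \cite[Section IV.4]{ST}.

\begin{lemma}\label{lem3.3}
Let $w$ be any admissible weight. If $\psi$ has bounded variation on $\T$ and
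$\psi\le u$ q.e., then the restriction of $\mu$ to $E:=\{u\le\psi\}$ is
absolutely continuous.
\end{lemma}

\begin{proof}
Replacing $\psi(x)$ by $\max(\psi(x-),\psi(x),\psi(x+))$ changes $\psi$ on a
countable set, preserves the hypotheses and can only enlarge $E$. We may thus
assume that $\psi$ is upper semicontinuous, and so that $E$ is closed. Put
$\nu:=\mu|_E$ and $m:=1-\nu(\T)$. If $m=0$, then $\mu$ is the equilibrium
measure for the field $-\psi$, and Lemma \ref{lem3.2} applies.

Let $m>0$. The field $(U^\nu-\psi)/m$ is bounded and lower semicontinuous.
Denote its equilibrium measure by $\sigma/m$. For some constant $c$,
\begin{equation}\label{3.5}
U^{\sigma+\nu}-\psi\ge c\quad\text{q.e. on }\T,\qquad
U^{\sigma+\nu}-\psi\le c\quad\text{on }\operatorname{supp}\sigma.
\end{equation}
Since $\sigma$ has finite energy, we have $\psi\le u$ $\sigma$-a.e., and therefore
\[
U^\sigma\le U^{\mu-\nu}+c\qquad\sigma\text{-a.e.}
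\]
The principle of domination \cite[Theorem II.3.2]{ST} states that such an
inequality holds everywhere, provided that $\sigma$ has finite energy and the
mass of the measure on the right does not exceed that of $\sigma$. Here both
masses equal $m$. Hence $U^{\sigma+\nu}-\psi\le u-\psi+c\le c$ on $E$.
In view of \eqref{3.5}, the unit measure $\sigma+\nu$ is the equilibrium
measure for the field $-\psi$. It is absolutely continuous by Lemma
\ref{lem3.2}, and so is $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
As $\mu$ has no atoms, there is a continuous increasing function $\Lambda$ on
$\R$ with $\Lambda(x+h)-\Lambda(x)=h+\mu([x,x+h])$, $h\ge0$. The functions
\[
\psi_n(x):=\inf_{\xi\ge x}\bigl(u(\xi)+n\Lambda(\xi)\bigr)-n\Lambda(x),
\qquad n=1,2,\dots,
\]
are periodic, satisfy $\psi_n\le u$, and are differences of monotone
functions. By Lemma \ref{lem3.3}, the sets $E_n:=\{u\le\psi_n\}$ are
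$\mu_w^s$-null. We show that they cover every $x\in S$ at which \eqref{1.4},
with the plus sign, fails for some $L$.

For such $x$, \eqref{3.1} provides $\eta>0$ and $h_0\in(0,\pi]$ with
\begin{equation}\label{3.6}
|\{t\in(0,h):u(x+t)-u(x)\ge-Lt\}|\ge3\eta h,\qquad0<h\le h_0.
\end{equation}
Fix $h\le h_0$, let $J:=[x,x+h]$, and set
\[
v(s):=\int_J\log\frac{h}{|2\sin((s-\xi)/2)|}\,d\mu(\xi),\qquad s\in J.
\]
Then $v$ is finite and $u-v$ is convex on $J$. The bounds
$2|r|/\pi\le|2\sin(r/2)|\le|r|$ for $|r|\le\pi$ give
\[
v\ge0,\qquad\int_Jv(s)\,ds\le(1+\log\pi)\,h\,\mu(J)\le3h\,\mu(J).
\]
Thus $v>3\mu(J)/\eta$ only on a set of measure at most $\eta h$. By
\eqref{3.6}, there is $t\in(\eta h,h)$ for which both
$u(x+t)-u(x)\ge-Lt$ and $v(x+t)\le3\mu(J)/\eta$. Convexity of $u-v$ yields
\begin{align*}
u(x+h)-u(x)&\ge\frac ht\bigl(u(x+t)-u(x)-v(x+t)\bigr)
+v(x+h)+\Bigl(\frac ht-1\Bigr)v(x)\\
&\ge-Lh-3\eta^{-2}\mu(J).
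\end{align*}
Hence $u(x+h)+n\Lambda(x+h)\ge u(x)+n\Lambda(x)$ for all $h\in[0,h_0]$, if
$n$ is large. Since $u$ is bounded, this also holds for $h>h_0$ after
increasing $n$. That is, $x\in E_n$.

We have proved \eqref{1.4} with the plus sign, and the reflection
$\theta\mapsto-\theta$ gives the minus sign. Since \eqref{1.4} fails for large
$L$ at each point of $D$, we have $\mu_w^s(D)=0$. On the other hand,
$|S\setminus D|=0$ by Lemma \ref{lem3.1}. The decomposition follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1.2}]
Part (a) follows from \eqref{1.4}, because $\mu$ vanishes on sets of zero
capacity. For (b), apply Lemma \ref{lem3.3} with $\psi=F_w-Q$ on the arc and
$\psi=\inf u$ elsewhere. By \eqref{1.2}, the set $E$ contains all points of
$S$ on the arc.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.3}]
Let $g:=2Q'f/\pi\in L_1$. Then $g=2fq$ a.e.\ by Lemma \ref{lem3.1}. The function
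\begin{equation}\label{3.7}
G:=\Phi^2-\frac1{4\pi^2}-i\,\Sch[g]
\end{equation}
belongs to $H_p$ for $p<1/2$, and has the boundary values
\[
f^2-q^2-\frac1{4\pi^2}+\tilde g\qquad\text{a.e. on }\T.
\]
At a.e.\ point of $S$, equation \eqref{1.3} says exactly that this value is
zero. We prove that each of (i)--(iii) is equivalent to $G\equiv0$.
Clearly (ii) implies (i), and (i) implies $G\equiv0$ by the boundary
uniqueness theorem for $H_p$.

Suppose that $G\equiv0$. Then $\Phi^2\in H_p$ for all $p<1$, so that
$\Phi\in H_1$ and $\mu$ is absolutely continuous. This gives (ii).
Furthermore, $f^2\le|\Phi|^2\le1+|g|+|\tilde g|$ a.e. Kolmogorov's weak type
inequality and approximation of $g$ by trigonometric polynomials show that
$|\{|g|+|\tilde g|>\lambda\}|=o(1/\lambda)$, and (iii) follows.

It remains to derive $G\equiv0$ from (iii). For a real function $h$, let
$h_\lambda$ be its truncation at the levels $\pm\lambda$. Integration of the
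distribution function shows that if $|\{|h|>\lambda\}|=o(\lambda^{-2})$, then
\begin{equation}\label{3.8}
\|h_\lambda\|_3=o(\lambda^{1/3}),\qquad
\|h-h_\lambda\|_{3/2}=o(\lambda^{-1/3}).
\end{equation}
Since $(\Sch[f_\lambda])^2\in H_1$, the Schwarz formula gives
\begin{equation}\label{3.9}
(\Sch[f_\lambda])^2=(\Sch[f_\lambda](0))^2
+i\,\Sch\bigl[2f_\lambda\widetilde{f_\lambda}\bigr].
\end{equation}
As $\lambda\to\infty$, we have $2f_\lambda\tilde f\to g$ in $L_1$ by dominated
convergence. Also, by H\"older's inequality, the theorem of M. Riesz and
\eqref{3.8},
\[
\bigl\|f_\lambda(\tilde f-\widetilde{f_\lambda})\bigr\|_1
\le C\|f_\lambda\|_3\,\|f-f_\lambda\|_{3/2}\to0.
\]
Since $\Sch[f_\lambda]\to\Phi$ and $\Phi(0)=1/(2\pi)$, the limit of
\eqref{3.9} is $G\equiv0$.
\end{proof}

For Theorem \ref{thm1.4} we need a radial maximum principle. It is a variant
of the lemmas of Rajchman and Schwarz in the uniqueness theory of
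trigonometric series \cite[Chap.~IX]{Zy}; see also \cite{Da}. The use of
semicontinuous majorants below is borrowed from the same theory.

\begin{lemma}\label{lem3.4}
Let $V(x,y)=\sum_{n\in\mathbb Z}c_ne^{-|n|y+inx}$ be real valued, with
$\sum_{n\ne0}|c_n|/n^2<\infty$. If
\begin{equation}\label{3.10}
\liminf_{y\to0+}\frac1{y^2}\int_0^ysV(x,s)\,ds\le0
\end{equation}
for every $x$, then $V\le0$.
\end{lemma}

\begin{proof}
The function $R(x):=c_0x^2/2-\sum_{n\ne0}c_ne^{inx}/n^2$ is continuous.
Termwise integration, with the formula
$\int_\R e^{int}(t^2+y^2)^{-2}dt=\pi(1+|n|y)e^{-|n|y}/(2y^3)$, gives
\[
\frac1{y^2}\int_0^ysV(x,s)\,ds
=\frac{2y}\pi\int_0^\infty\frac{R(x+t)+R(x-t)-2R(x)}{(t^2+y^2)^2}\,dt.
\]
If $R$ is not concave, then for some $\eta>0$ and some affine function $l$,
the function $R(x)-\eta x^2-l(x)$ has a local minimum. At this point the
numerator above is at least $2\eta t^2$ for small $t$, so the lower limit in
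\eqref{3.10} is at least $\eta$. This contradiction shows that $R''$ is a
nonpositive measure, and $V=P[R'']\le0$.
\end{proof}

\begin{lemma}\label{lem3.5}
Let $x\in S$, and suppose that $Q(x+t)-Q(x)\le L|t|^\alpha$ for small $|t|$.
If $0<\alpha<1$, then $|\Phi(e^{-y+ix})|=O(y^{\alpha-1})$ as $y\to0+$. If
$\alpha=1$, then
\[
\liminf_{y\to0+}\beta(y)<\infty,\qquad\text{where}\quad
\beta(y):=\frac1y\int_0^y|b(x,s)|\,ds.
\]
\end{lemma}

\begin{proof}
Put $\Delta(t):=u(x+t)-u(x)$. By \eqref{3.1} and the boundedness of $u$, its
negative part satisfies $\Delta^-(t)\le C\min(|t|^\alpha,1)$ a.e. The
inequality $u(x,y)\le u(x)$ means that
$\int_\R\Delta(t)(t^2+y^2)^{-1}dt\le\pi/2$. Therefore
\[
\rho(y):=\int_\R\frac{|\Delta(t)|\,dt}{t^2+y^2}
\le\frac\pi2+2\int_\R\frac{\Delta^-(t)\,dt}{t^2+y^2}
=\begin{cases}O(y^{\alpha-1}),&\alpha<1,\\O(\log(1/y)),&\alpha=1.\end{cases}
\]
Differentiating the Poisson integral in \eqref{3.3}, we obtain
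$\pi|\Phi(e^{-y+ix})|\le1/2+\rho(y)/\pi$, which proves the first assertion.
We also obtain
\[
\pi^2|b(x,s)|\le\int_\R\frac{2s|t|\,|\Delta(t)|}{(t^2+s^2)^2}\,dt,
\qquad\text{whence}\qquad
\pi^2\beta(y)\le\int_\R\frac{y\,|\Delta(t)|}{|t|(t^2+y^2)}\,dt.
\]
Let $\alpha=1$. Since $(|t|+y)^2/2\le t^2+y^2\le(|t|+y)^2$, it follows that
\[
\pi^2\int_\delta^1\beta(y)\,\frac{dy}y
\le2\int_\R\frac{|\Delta(t)|\,dt}{|t|(|t|+\delta)}
\le\frac2\delta\int_0^\delta\rho(s)\,ds=O\Bigl(\log\frac1\delta\Bigr)
\]
as $\delta\to0+$. Thus $\beta(y)$ cannot tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.4}]
We treat the general statement, with $N$ possibly empty. It is enough to
prove that
\begin{equation}\label{3.11}
\pm2ab\le P[\pm g]
\end{equation}
for both signs. Indeed, the function $G$ of \eqref{3.7} then has
$\operatorname{Im}G\equiv0$ and $\operatorname{Re}G(0)=0$, so that
$G\equiv0$. This is equivalent to (ii) of Theorem \ref{thm1.3}.

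Fix a sign and $\varepsilon>0$. Let $X$ be the Borel set of those $x$ at which
$\Phi$ has a finite radial limit. Put $\varphi(x):=\pm2b(x,0+)$ on $X$, and
$\varphi:=0$ elsewhere. As $a(x,0+)=\infty$ for $\mu_w^s$-a.e.\ $x$, we have
$\varphi\,d\mu=\pm g\,dx$ and $\varphi\in L_1(\mu)$. The set
$Z:=S\setminus(X\cup N)$ has Lebesgue measure zero, and it is $\mu_w^s$-null by
\eqref{1.4} and \eqref{1.5}. Thus $\mu(Z)=0$. By the Vitali--Carath\'eodory
theorem, there is a lower semicontinuous function $k$, bounded below, such that
\[
k\ge\varphi\ \text{ on }\T,\qquad k=+\infty\ \text{ on }Z,\qquad
\int_\T(k-\varphi)\,d\mu<\varepsilon.
\]
(To secure the second property, add the indicators of a sequence of open sets
that contain $Z$ and whose $\mu$-measures have a small sum.)

Next, let $\gamma:=2\alpha-1$. For each $n\ge1$, cover $N$ by arcs $I_{n,j}$
with $0<|I_{n,j}|<1/n$ and $\sum_jn|I_{n,j}|^\gamma<2^{-n}\varepsilon$. Let
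$\tau$ be the sum of the point masses $n|I_{n,j}|^\gamma$ placed at the centers
of these arcs, so that $\tau(\T)<\varepsilon$. We shall apply Lemma
\ref{lem3.4} to
\[
V:=\pm\operatorname{Im}\Phi^2-P[k\mu]-P[\tau]=\pm2ab-P[k\mu]-P[\tau].
\]
The Taylor coefficients $d_j$ of $\Phi$ satisfy
$\sum_j|d_j|^2/(j+1)<\infty$, since $\mu$ has finite energy. Hence
\[
\sum_{j,l\ge0}\frac{|d_jd_l|}{(j+l+1)^2}
\le\sum_{j,l\ge0}\frac{|d_j|^2}{(j+l+1)^2}<\infty.
\]
The other two terms of $V$ have bounded coefficients, so the condition on
$c_n$ is met. We now verify \eqref{3.10}. Lower semicontinuity of $k$ shows
that, for every $x$ and every real $M<k(x)$,
\begin{equation}\label{3.12}
V(x,s)\le\bigl(\pm2b(x,s)-M\bigr)a(x,s)+O(s),\qquad s\to0+.
\end{equation}
Since $X$ contains all gaps, there are three cases.

If $x\in X$, then letting $M\uparrow\varphi(x)$ in \eqref{3.12} gives
$\limsup_{s\to0+}V(x,s)\le0$.

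If $x\in Z$, then Lemma \ref{lem3.5} gives a constant $C$ and a sequence of
$y\to0+$ with $\beta(y)\le C$. For these $y$, the monotonicity of $sa(x,s)$
and \eqref{3.2} imply that
\[
\int_0^y2sa|b|\,ds\le2Cy^2a(x,y)\le6C\int_0^ysa\,ds.
\]
As $k(x)=+\infty$, we may take $M=6C$ in \eqref{3.12}. Thus
$\int_0^ysV\,ds\le O(y^3)$ along this sequence.

If $x\in N$, then Lemma \ref{lem3.5} and the lower bound for $k$ give
$\pm2ab-P[k\mu]\le Cs^{\gamma-1}$ for $s\le1$. Given $n$, choose $j$ with
$x\in I_{n,j}$ and put $y:=|I_{n,j}|$. Then
$P[\tau](x,y)\ge ny^{\gamma-1}/(2\pi)$, and by \eqref{3.2}
\[
\frac1{y^2}\int_0^ysV\,ds\le\Bigl(C-\frac n{6\pi}\Bigr)y^{\gamma-1}<0
\]
for all large $n$.

Lemma \ref{lem3.4} now yields $\pm2ab\le P[k\mu+\tau]$. The measure
$k\mu+\tau$ is within $2\varepsilon$ of $\pm g\,dx$ in total variation, so
\eqref{3.11} follows as $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop1.5}]
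Take a smooth function $\chi$, $0\le\chi\le1$, which is supported in $U$ and
equals $1$ near $S$. Since $u$ is smooth off $S$, the function
$\psi:=\chi(F_w-Q)+(1-\chi)u$ is absolutely continuous on $\T$, and
$|\psi'|\le\chi|Q'|+C$. By \eqref{1.1} and \eqref{1.2}, $\mu$ is the
equilibrium measure for the field $-\psi$. Lemma \ref{lem3.2} shows that $u$ is
absolutely continuous. Hence $\psi\le u$ everywhere, with equality on $S$.

Let $(x_1,x_2)$ be a gap and $\lambda\ge0$. By convexity, $u'>\lambda$ on a
terminal part $(c,x_2)$ of the gap, possibly empty, and $u'\le\lambda$ on the
rest, up to a null set. Thus
\begin{align*}
\int_{x_1}^{x_2}(u'-\lambda)^+dt&=u(x_2)-u(c)-\lambda(x_2-c)\\
&\le\psi(x_2)-\psi(c)-\lambda(x_2-c)\le\int_{x_1}^{x_2}(\psi'-\lambda)^+dt.
\end{align*}
The same holds for $-u'$ and $-\psi'$, by symmetry. Since $u'=\psi'$
a.e.\ on $S$, we arrive at
\begin{equation}\label{3.13}
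\int_0^{2\pi}(\pi|\tilde f|-\lambda)^+dt\le\int_0^{2\pi}(|\psi'|-\lambda)^+dt,
\qquad\lambda\ge0.
\end{equation}
Integration against $\lambda^{p-2}d\lambda$ gives
$\pi\|\tilde f\|_p\le\|\psi'\|_p$. As $1/(2\pi)-f$ is the conjugate of
$\tilde f$, the $L_p$ statement follows from the theorem of M. Riesz. For $p=2$,
we get $Q'f\in L_1$ and condition (iii) of Theorem \ref{thm1.3}.

Under \eqref{1.6}, the right side of \eqref{3.13} is $o(1/\lambda)$, whence
$|\{|\tilde f|>\lambda\}|=o(\lambda^{-2})$. Apply \eqref{3.8} to $h=\tilde f$.
The inequalities of Chebyshev and M. Riesz give, for large $\lambda$,
\[
|\{f>\lambda\}|\le C\lambda^{-3}\|h_\lambda\|_3^3
+C\lambda^{-3/2}\|h-h_\lambda\|_{3/2}^{3/2}=o(\lambda^{-2}),
\]
and Theorem \ref{thm1.3} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.1}]
Since $a(x,s)/s$ decreases, \eqref{3.3} gives
\[
\frac\pi2\,a(x,y)\le\frac{u(x)-u(x,y)}y
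=\frac12+\frac1\pi\int_0^\infty\frac{2u(x)-u(x+t)-u(x-t)}{t^2+y^2}\,dt.
\]
By \eqref{3.1}, \eqref{2.1} and the boundedness of $u$, the right side is
bounded above uniformly for $x\in S$ and $y>0$. Hence
$\mu([x-y,x+y])\le2\pi y\,a(x,y)\le Cy$ for $x\in S$, and $\mu$ has a bounded
density. Then $Q'f=\pi f\tilde f\in L_1$, and Theorem \ref{thm1.3} gives
\eqref{1.3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2.2}]
Relations \eqref{3.3} are valid for every unit measure $\mu$ on $\T$. If its
potential $u$ is continuous, then $\mu$ is the equilibrium measure for
$Q:=-u$. If $|\Phi(e^{-y+ix})|\le\kappa(y)$ with $\kappa$ nonincreasing and
integrable near $0$, then integration along \eqref{3.4} shows that
\begin{equation}\label{3.14}
|u(x+h)-u(x)|\le3\pi\int_0^h\kappa(y)\,dy.
\end{equation}

(a) Let $\kappa:=1+\omega'$, where $\omega'$ is the right derivative. Then
$\kappa(0+)=\infty$ and $\int_0^h\kappa=O(\omega(h))$. Choose positive integers
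$n_j$ with $n_{j+1}\ge4n_j$, so large that $4^je^{-yn_j/2}\le\kappa(y)$ for all
$y>0$. The Riesz product
\[
d\sigma=\prod_{j\ge1}(1+\cos n_jt)\,\frac{dt}{2\pi}
\]
is a singular unit measure \cite[Chap.~V, \S7]{Zy}. Put $K:=2\pi\Sch[\sigma]$.
The $j$th factor adds to the Taylor series of $K$ terms of degree at least
$n_j/2$, with nonnegative coefficients whose sum is $2^{j-1}$. Hence
\[
|K(e^{-y+ix})|\le1+\sum_{j\ge1}2^{j-1}e^{-yn_j/2}\le2\kappa(y).
\]
By \eqref{3.14}, the choice $\mu=\sigma$ proves (a).

(b) We adapt the square root construction of reflectionless measures,
cf.\ \cite{MPV}. Let $\sigma$ be any singular unit measure,
$K:=2\pi\Sch[\sigma]$, and
\[
\Phi:=\frac{\sqrt{2iK}-i}{2\pi},
\]
where the root lies in the first quadrant. Then $\operatorname{Re}\Phi>0$,
$\Phi(0)=1/(2\pi)$ and $\Phi\in H_1$. Thus $\Phi=\Sch[f]$ for a probability
density $f$. The field $Q:=-u$ corresponding to $d\mu=f\,dt$ is absolutely
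continuous, with $Q'=\pi\tilde f$. Kolmogorov's inequality for $K$ gives
$|\{|Q'|>\lambda\}|=O(\lambda^{-2})$.

Since $\sigma$ is singular, $2iK$ is real a.e.\ on $\T$. Its root is therefore
real at a.e.\ point where $f>0$, and $\tilde f=-1/(2\pi)$ there. Consequently
$Q'f=-f/2\in L_1$ and $g=-f/\pi$, and \eqref{3.7} becomes
\[
G=\Bigl(\Phi+\frac i{2\pi}\Bigr)^2=\frac{iK}{2\pi^2}\not\equiv0.
\]
So \eqref{1.3} fails a.e.\ on $S$. If $\sigma$ is the measure from (a), then
$|\Phi|\le C\kappa(y)$, and $Q\in C^\omega$ by \eqref{3.14}.

(c) By Frostman's lemma, $N$ carries a unit measure $\sigma$ with
$\sigma(I)\le C|I|^{2\alpha-1}$ for all arcs $I$; for $\alpha=1/2$, take a point
mass. Use this $\sigma$ in (b). Then $|K|=O(y^{2\alpha-2})$ and
$|\Phi|=O(y^{\alpha-1})$ uniformly in $x$, so that $Q\in C^\alpha(\T)$ by
\eqref{3.14}. Both $K$ and $\Phi$ extend continuously to $\T\setminus N$, and
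hence $Q\in C^1(\T\setminus N)$.

(d) Let $\varphi(t):=\operatorname{sgn}(t)\,\omega(|t|)-t\omega(\pi)/\pi$ for
$|t|\le\pi$, extended periodically, so that $\varphi\in C^\omega$. Let $v$ be
the potential on $\T$ of the positive measure $\omega'(|t|)\,dt$, $|t|\le\pi$.
Comparison of Fourier coefficients shows that $v$ has mean zero and
$\tilde v=\pi\varphi$. The function $v$ is bounded below and lower
semicontinuous. Also $v(0)=\infty$, because
\[
\int_0^1\omega'(t)\log\frac1t\,dt=\int_0^1\frac{\omega(t)}t\,dt=\infty.
\]
For small $\varepsilon>0$, the function $f:=1/(2\pi)+\varepsilon v$ is thus an
essentially unbounded probability density. The corresponding field $Q:=-u$
has the derivative $\pi\tilde f=\varepsilon\pi^2\varphi\in C^\omega$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} A. B. Aleksandrov, \emph{$A$-integrability of the boundary values
of harmonic functions}, Math. Notes 30 (1981), 515--523.

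\bibitem{CF} G. Colombo and A. Figalli, \emph{Generic regularity of equilibrium
measures for the logarithmic potential with external fields}, arXiv:2412.15825.

\bibitem{DO} D. D\k{a}browski and T. Orponen, \emph{On the logarithmic
equilibrium measure on curves}, arXiv:2506.07752.

\bibitem{Da} B. E. J. Dahlberg, \emph{On the radial boundary values of
subharmonic functions}, Math. Scand. 40 (1977), 301--317.

\bibitem{DKM} P. Deift, T. Kriecherbauer and K. T.-R. McLaughlin, \emph{New
results on the equilibrium measure for logarithmic potentials in the presence
of an external field}, J. Approx. Theory 95 (1998), 388--475.

\bibitem{Gar} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press,
New York, 1981.

\bibitem{JP} P. W. Jones and A. G. Poltoratski, \emph{Asymptotic growth of
Cauchy transforms}, Ann. Acad. Sci. Fenn. Math. 29 (2004), 99--120.

\bibitem{KD} A. B. J. Kuijlaars and P. D. Dragnev, \emph{Equilibrium problems
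associated with fast decreasing polynomials}, Proc. Amer. Math. Soc. 127
(1999), 1065--1074.

\bibitem{MPV} M. Melnikov, A. Poltoratski and A. Volberg, \emph{Uniqueness
theorems for Cauchy integrals}, Publ. Mat. 52 (2008), 289--314.

\bibitem{Pr} I. E. Pritsker, \emph{Weighted energy problem on the unit circle},
Constr. Approx. 23 (2006), 103--120; arXiv:1307.5454.

\bibitem{ST} E. B. Saff and V. Totik, \emph{Logarithmic Potentials with External
Fields}, Springer, Berlin, 1997.

\bibitem{Zy} A. Zygmund, \emph{Trigonometric Series}, 2nd ed., Cambridge
University Press, 1959.

\end{thebibliography}

\end{document}
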